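\documentclass[11pt]{amsart}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{proposition}[theo]{Proposition}

\title[Stable sets and the MacNeille completion]{A short proof of the syntactic description of the MacNeille completion of a free ordered monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lambda$ be an ordered alphabet in which letters with a common lower bound have, in pairs, a meet and a common upper bound. Bandelt and Pouzet proved that four binary rules generate the MacNeille closure of a finite set of words over $\Lambda$, and that these rules characterize the closed upper sets when $\Lambda$ is well-founded. We obtain both statements from one short induction on the length of a word $x$, applied to a maximal upper set that obeys the rules and omits $x$. A three-letter example shows that the assumption on upper bounds cannot be dropped, which disproves a conjecture of the same authors.
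\end{abstract}

\maketitle

\section{Introduction}

Sets of words serve as distances in directed graphs. Following Quilliot \cite{Qu}, one records a walk in a reflexive directed graph by writing $+$ for each step along an arc and $-$ for each step against one. The distance from $a$ to $b$ is the set of all words so obtained from walks between them. The resulting metric theory, developed by Jawhari, Misane and Pouzet \cite{JMP}, leads to the following criterion (see \cite[Section 5]{BPS}):

\smallskip
{\it A reflexive directed graph embeds isometrically in a product of oriented paths exactly when its distances lie in the MacNeille completion of $\{+,-\}^*$.}
\smallskip

To apply it, one has to recognize the members of the completion. Bandelt and Pouzet \cite{BP} showed that they are the upper sets which contain $yz$ whenever they contain both $y{+}z$ and $y{-}z$. This is a special case of their main result \cite[Theorem 4.4]{BP}, which treats ordered alphabets by means of four such rules. We restate and prove that result in full as Theorem \ref{main}.

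The original proof is the only one we know of; later accounts \cite{BPS,KP} quote the two-letter case. It proceeds by induction on the total length of a finite generating set. In each of three cases it expresses the set generated by the rules through products and intersections of sets already known to be closed. For this it needs that cones respect products, that products of stable sets are stable, and a general compound rule \cite[Lemmas 2.1, 4.3 and 4.2]{BP}. The statement on well-founded alphabets takes a further argument, which shows, using a theorem of Birkhoff, that the completion is itself well-founded \cite[Lemma 3.2]{BP}.

We argue instead by induction on a word $x$ that the rules fail to produce, and we first pass to a \emph{maximal} stable set omitting $x$. Maximality supplies the first letter of a common lower bound that is not below $x$, and induction supplies the other letters. Products of sets, the three cases and the chain condition on the completion all disappear, and finite and infinite sets of words are treated together.

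Several ingredients come from \cite{BP}: the removal of front letters, the use of meets and upper bounds of those letters, and our two lemmas, which we prove directly. Lemma \ref{sound} is their Lemma 4.1, and Lemma \ref{absorb} is the instance of the compound rule that ends their third case. Taking a maximal object that omits a given element is a classical device, familiar from the subdirect representation theorem \cite{Bi}. What is new is its use here, together with the induction on $x$.

Section 2 fixes the notation and Section 3 contains the proof. Section 4 gives a counterexample to \cite[Conjecture 4.6]{BP}.

\section{Words and their cones}

An \emph{alphabet} is a nonempty, possibly infinite, partially ordered set $\Lambda$. Greek letters denote its elements. Two letters are \emph{compatible} if they have a common lower bound in $\Lambda$. The alphabet is \emph{well-founded} if each of its nonempty subsets has a minimal element.

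We write $\Lambda^*$ for the set of finite words and $\Box$ for the empty word, which counts as a prefix and a suffix of every word. In the \emph{Higman ordering} \cite{Hi}, $\alpha_1\cdots\alpha_m\le\beta_1\cdots\beta_n$ means that there are indices $i_1<\dots<i_m$ with $\alpha_j\le\beta_{i_j}$ for all $j$. Thus $\Box$ is the least word, and $w\le yz$ if and only if $w=ab$ for some $a\le y$ and $b\le z$.

For $Y\subseteq\Lambda^*$, the \emph{cones} $Y^\nabla$ and $Y^\Delta$ consist of the common lower bounds and the common upper bounds of $Y$, respectively. An \emph{upper set} is a set containing all words above any of its members. A set $Y$ is \emph{closed} if $Y=Y^{\nabla\Delta}$, or equivalently, if it is an intersection of sets ${\uparrow}w:=\{w\}^\Delta$. The closed sets form the \emph{MacNeille completion} of $\Lambda^*$, and $Y^{\nabla\Delta}$ is the smallest one containing $Y$. The empty set is closed, since there is no greatest word.

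\section{Stable sets and closed sets}

An upper set $Z\subseteq\Lambda^*$ is \emph{stable} if it obeys the following rules of \cite{BP}, for all words $y,z$:

\medskip
\noindent{\it (cancellation)} $y\alpha z,\ y\beta z\in Z$ imply $yz\in Z$, when $\alpha,\beta$ are incompatible;

\smallskip
\noindent{\it (reduction)} $y\alpha\alpha z,\ y\gamma z\in Z$ imply $y\alpha z\in Z$, when $\alpha<\gamma$;

\smallskip
\noindent{\it (permutation)} $y\alpha\beta z,\ y\gamma z\in Z$ imply $y\beta\alpha z\in Z$, when $\alpha,\beta$ are incomparable and both below $\gamma$;

\smallskip
\noindent{\it (meet)} $y\alpha z,\ y\beta z\in Z$ imply $y(\alpha\wedge\beta)z\in Z$, when $\alpha,\beta$ are incomparable and have a meet in $\Lambda$.
\medskip

Intersections of stable sets are stable, so each set $Y$ lies in a smallest stable set $[Y]$. Directed unions of stable sets are stable, since each rule has only two premises. Finally, if $Z$ is stable and $\delta$ is a letter, then
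\[
\delta^{-1}Z:=\{t\in\Lambda^*:\delta t\in Z\}
\]
is an upper set containing $Z$, and it is stable: replace $y$ by $\delta y$ in the rules.

\begin{lem}\label{sound}
Over any alphabet, closed sets are stable.
\end{lem}

\begin{proof}
It suffices to treat ${\uparrow}w$. Each rule infers a word $ytz$ from words $ysz$ and $y\lambda z$, where $\lambda$ is a letter. A common lower bound of $s$ and $\lambda$ has at most one letter, and so, by inspection of the rules, is below $t$.

Suppose $w\le ysz$ and $w\le y\lambda z$. Remove from $w$ its longest prefix $p$ below $y$, and from what remains its longest suffix $q$ below $z$, so that $w=pmq$. An embedding of $w$ in $ysz$ or $y\lambda z$ can send no letter of $m$ into $y$ or $z$, for then $p$ or $q$ could be lengthened. Hence $m\le s$ and $m\le\lambda$. This gives $m\le t$ and $w\le ytz$.
\end{proof}

When every two compatible letters have a meet, we put $\alpha\wedge\beta:=\Box$ for incompatible $\alpha,\beta$. Cancellation and meet then give, for stable $Z$ and arbitrary letters $\alpha,\beta$ (the comparable case being trivial),
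\begin{equation}\label{meet}
y\alpha z,\ y\beta z\in Z\quad\Longrightarrow\quad y(\alpha\wedge\beta)z\in Z.
\end{equation}
The other two rules let a letter move to the right until a letter above it absorbs it.

\begin{lem}\label{absorb}
Suppose that every two compatible letters have a meet. Let $Z$ be stable, and let $\alpha\le\beta$ and $\alpha\le\gamma$. If $u,v$ are words with $\alpha u\gamma v\in Z$ and $\beta v\in Z$, then $u\gamma v\in Z$.
\end{lem}

\begin{proof}
Consider any word $y\alpha\delta z\in Z$ in which $z$ ends with $v$. The words $y\beta z$ and $y\alpha\beta z$ are above $\beta v$, hence in $Z$. By \eqref{meet}, $y\alpha\mu z\in Z$ for $\mu:=\beta\wedge\delta$. If $\alpha$ and $\mu$ are incomparable, then both are letters below $\beta$, and permutation gives $y\mu\alpha z\in Z$. Otherwise the larger of the two is a letter $\rho\le\beta$ with $y\rho\rho z\in Z$, so $y\rho z\in Z$, by reduction or because $\rho=\beta$. Either way,
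\[
y\delta\alpha z\in Z,
\]
as $Z$ is an upper set. If moreover $\alpha\le\delta$, then $\alpha\le\mu=\rho\le\delta$, and therefore $y\delta z\in Z$.

The first conclusion, applied to the letters $\delta$ of $u$ in turn, gives $u\alpha\gamma v\in Z$. The second, with $\delta=\gamma$, then gives $u\gamma v\in Z$.
\end{proof}

\begin{theo}[Bandelt and Pouzet]\label{main}
Suppose that every two compatible letters of $\Lambda$ have a meet and a common upper bound in $\Lambda$. Then $[Y]=Y^{\nabla\Delta}$ for each finite nonempty $Y\subseteq\Lambda^*$. If $\Lambda$ is also well-founded, this equality holds for all $Y\subseteq\Lambda^*$, so that an upper set is closed if and only if it is stable.
\end{theo}

\begin{proof}
Lemma \ref{sound} gives $[Y]\subseteq Y^{\nabla\Delta}$, and the empty set is closed. It remains to prove the following assertion, which we do by induction on the length of $x$.

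\smallskip
{\it Let $Y\ne\emptyset$, and let $Y$ be finite or $\Lambda$ well-founded. If $x\notin[Y]$, then there is $w\in Y^\nabla$ with $w\not\le x$.}
\smallskip

By Zorn's lemma, there is a set $Z$ maximal among the stable sets that contain $Y$ and omit $x$. Put
\[
F:=\{\delta\in\Lambda:\delta x\in Z\}.
\]
Since $x\notin Z$, it follows from \eqref{meet} that any two letters of $F$ are compatible and that their meet is in $F$.

For $y\in Y$, take the shortest suffix of $y$ that lies in $Z$. It is nonempty, because $\Box\le x\notin Z$. Write it as $\beta_yt_y$ with $\beta_y\in\Lambda$. The stable set $\beta_y^{-1}Z$ contains both $Z$ and the word $t_y\notin Z$. By maximality it contains $x$; that is, $\beta_y\in F$. Consequently some $\alpha\in F$ is below all the $\beta_y$. Indeed, if $Y$ is finite, take their meet. If $\Lambda$ is well-founded, take a minimal element of $F$, which is least because $F$ is closed under binary meets.

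If $\alpha\not\le x$, as happens when $x=\Box$, then $w:=\alpha$ will do. Otherwise write $x=u\gamma v$, where $\gamma$ is the first letter of $x$ with $\alpha\le\gamma$, and set
\[
Z':=\bigcup_{\beta\ge\alpha}\beta^{-1}Z .
\]
The sets $\beta^{-1}Z$ increase with the letter $\beta$, and any two letters above $\alpha$ have a common upper bound. So the union is directed and $Z'$ is stable. It contains $T:=\{t_y:y\in Y\}$. It omits $v$: since $\alpha u\gamma v=\alpha x\in Z$, a relation $\beta v\in Z$ with $\beta\ge\alpha$ would put $x$ in $Z$ by Lemma \ref{absorb}.

Thus $v\notin[T]$. As $v$ is shorter than $x$, and $T$ is finite if $Y$ is, induction yields $w'\in T^\nabla$ with $w'\not\le v$. Put $w:=\alpha w'$. Then $w\le\beta_yt_y\le y$ for all $y\in Y$. And $w\not\le u\gamma v=x$, since no letter of $u$ is above $\alpha$ and $w'\not\le v$.
\end{proof}

An antichain satisfies all hypotheses of the theorem, and over it only the cancellation rule has instances. We thus recover the case needed for oriented graphs.

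\begin{cor}[{\cite[Corollary 4.5]{BP}}]
Over an antichain, an upper set of words is closed if and only if it obeys the cancellation rule.
\end{cor}

\section{Final remarks}

For finite $Y$, Zorn's lemma is not needed. Among the stable sets containing $Y$ and omitting $x$, choose one that contains as many suffixes of words of $Y$ as possible. The proof then goes through unchanged.

The assumption on upper bounds was used just once, to make the union $Z'$ directed. Conjecture 4.6 of \cite{BP} asserts that stable sets are closed over every well-founded \emph{conditional lattice}, that is, a well-founded alphabet in which pairs bounded below have meets and pairs bounded above have joins. It fails for the three-letter alphabet singled out there as the first open case.

\begin{proposition}
Let $\Lambda=\{\lambda,\mu,\nu\}$, where $\nu<\lambda$, $\nu<\mu$, and $\lambda,\mu$ are incomparable. For $Y:=\{\mu\lambda,\ \nu\lambda\mu,\ \lambda\mu\nu\}$, the word $\lambda\mu$ lies in $Y^{\nabla\Delta}$ but not in $[Y]$. In particular, the stable set $[Y]$ is not closed.
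\end{proposition}

\begin{proof}
The words containing both $\lambda$ and $\mu$ form the closed set $\{\lambda,\mu\}^\Delta$, which is stable by Lemma \ref{sound}. Removing its minimal element $\lambda\mu$ leaves an upper set $Z\supseteq Y$. Over $\Lambda$, cancellation and permutation have no instances, while every conclusion of reduction or meet contains $\nu$ and so differs from $\lambda\mu$. Hence $Z$ is stable, and $\lambda\mu\notin[Y]$.

Now let $w\in Y^\nabla$. Since $w\le\mu\lambda$, it has at most two letters, and it is below $\lambda\mu$ if it has fewer. If $w=\alpha\beta$, then $w\le\nu\lambda\mu$ forces $\alpha\le\lambda$, and $w\le\lambda\mu\nu$ forces $\beta\le\mu$. So again $w\le\lambda\mu$, and we conclude that $\lambda\mu\in Y^{\nabla\Delta}$.
\end{proof}

\end{document}
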